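\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{subsection}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Deferred Acceptance and Maximum-Weight Matching:\\
A Short Proof of Ex-Ante Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deferred acceptance procedure of Gale and Shapley can be run with either
side of a market proposing, and the two runs may return different matchings.
Mauras (2020) proved that their outputs nevertheless have the same distribution
when preferences follow a symmetric anti-popularity model.

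We give a short, self-contained proof, which also identifies this distribution:
it is that of the maximum-weight matching, when the edges have independent
exponential weights. This description does not distinguish men from women, and
the equivalence follows.

The proof uses the rules of the procedure and the memoryless property of
exponential variables. It needs no theory of rotations, no inclusion-exclusion
and no integral formula.
\end{abstract}

\section{Introduction}

In a two-sided matching market, men and women rank their acceptable partners.
Gale and Shapley~\cite{GS} showed how to compute a stable matching by deferred
acceptance, with either the men (MPDA) or the women (WPDA) making the proposals.
Each version returns the stable matching that is best for the proposing side.

In several models of large random markets, the two outputs agree for most
agents~\cite{IM,AKL}. Mauras~\cite{Mauras} found an exact statement, valid for
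markets of every size: under \emph{symmetric anti-popularity} preferences, MPDA
and WPDA have the same output distribution. His proof is the only one we know
of. It relies on the structure of rotations and stable permutations to write
each output probability as an alternating sum. Each term is then expressed as a
multiple integral, and the terms for MPDA are paired with those for WPDA by a
change of variables.

We compare both procedures with a third object, a maximum-weight matching with
random weights. Besides shortening the proof, this has two advantages:
\begin{itemize}
  \item It explains the equivalence, because a maximum-weight matching has no
  proposing side. To our knowledge, this description of the output distribution
  is new.
  \item It works on any bipartite graph. Incomplete lists and unbalanced
  markets, which \cite{Mauras} reaches by a limiting argument, need no separate
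  treatment.
\end{itemize}

Section~\ref{sec:example} illustrates the comparison on small markets.
Section~\ref{sec:previous} fixes notation and credits the ideas we borrow, and
Section~\ref{sec:input} defines the model. The result is
Theorem~\ref{thm:main}, stated and proved in Section~\ref{sec:theorem}.

\section{Motivating special case}
\label{sec:example}

This section is not used in the proof. Fix a bipartite graph and consider two
experiments. In the first, the agents rank their neighbours uniformly and
independently, and we run deferred acceptance. In the second, each edge $m_iw_j$
gets an independent exponential weight $Z_{ij}$ of mean~$1$, and we select the
heaviest matching.

On the path $m_1-w_1-m_2-w_2$, the first experiment selects the middle edge
exactly when its endpoints rank each other first, which has probability $1/4$.
The second selects it with probability
\[
\P[Z_{21}>Z_{11}+Z_{22}]=\E[e^{-Z_{11}}]\cdot\E[e^{-Z_{22}}]=1/4 .
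\]
The reason is the identity $e^{-s}e^{-t}=e^{-(s+t)}$: two independent
exponential variables exceed $s$ and $t$ respectively as often as a single one
exceeds $s+t$.

For a market with a cycle, take the example of \cite[Figures 1 and 2]{Mauras}.
Its edges are $m_1w_1$, $m_1w_2$, and the four edges between $\{m_2,m_3\}$ and
$\{w_2,w_3\}$. By the symmetry between $m_2$ and $m_3$, we may condition on
$D=Z_{23}-Z_{33}$ being positive, and then $D$ is exponential of mean~$1$. The
heaviest matching contains $m_1w_2$ with probability
\[
\P\big[Z_{12}>Z_{11}+\max(Z_{22}-D,\,Z_{32})\big]
=\tfrac12\left(\tfrac12\cdot\tfrac12+\tfrac12\cdot\tfrac13\right)=\tfrac5{24},
\]
where the two terms correspond to $Z_{22}<D$ and $Z_{22}>D$. By the same
symmetry, the four maximal matchings have probabilities $5/48$, $5/48$, $19/48$
and $19/48$. These are the values that \cite{Mauras} reports for MPDA and WPDA.

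\section{Previous Results}
\label{sec:previous}

We first describe deferred acceptance, and then list the earlier ideas behind
our argument. The proof uses only the definitions of this section.

\subsection{Deferred acceptance}

Let $G=(\M\cup\W,E)$ be a finite bipartite graph. Its vertices, called
\emph{agents}, are the men $\M$ and the women $\W$, and its edges are the
acceptable couples. Every agent ranks their neighbours strictly. A
\emph{matching} $\mu$ is a set of disjoint edges. We write $\mu(x)$ for the
partner of a matched agent $x$, and call the other agents \emph{single}.

MPDA repeats the following step as long as possible. A man who is not currently
held proposes to his favourite neighbour among those he has not yet tried. She
holds the best man who has proposed to her so far, and rejects any other. The
output is the set of couples held at the end. It is the men-optimal stable
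matching, whatever the order of the steps~\cite{GS,MW}. WPDA is the same
procedure with the roles exchanged.

\subsection{Earlier techniques}

The model, and its description by exponential utilities, are taken from
Mauras~\cite{Mauras}. Conditioning on one utility per agent, so that the
remaining edges become independent, is the idea behind the formula of Knuth and
Pittel for the probability of stability~\cite{Knuth,Pittel}; it is also used
in~\cite{Mauras}. The pointers of Lemma~\ref{lemma:da} are the classical ones
whose cycles define rotations~\cite{GI}. We only need that they form no cycle
at the end of MPDA, which we check directly.

The numbers $b_x$ below are dual variables of the assignment
problem~\cite{Kuhn}. More precisely, they are the men-optimal payoffs in the
assignment game of Shapley and Shubik~\cite{SS}, and Lemma~\ref{lemma:opt} is a
form of the uniqueness of minimal equilibrium prices (see also~\cite{DGS}).
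Analysing a random linear program one optimal basis at a time goes back to
Karp~\cite{Karp} and to Dyer, Frieze and McDiarmid~\cite{DFM}.

\section{Input Model}
\label{sec:input}

Fix a bipartite graph $G=(\M\cup\W,E)$ and a \emph{popularity} function
$P:E\to\mathbb R_{>0}$. For each edge $xy$, let
$\lambda_{xy}=\lambda_{yx}=1/P(xy)$. These data define both a random preference
profile and a random weighting of the edges.

\subsection{Symmetric anti-popularity preferences}

\begin{definition}[after \cite{Mauras}]
\label{def:antipop}
In the \emph{symmetric anti-popularity preference distribution}, the agents fill
their lists independently, from the last position to the first. At each
position, agent $x$ draws one of the neighbours $y$ not yet listed, with
probability proportional to $\lambda_{xy}$.
\end{definition}

For each agent $x$ and each neighbour $y$, let $U_{x,y}$ be an exponential
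variable of rate $\lambda_{xy}$, the \emph{utility} of $x$ for $y$. All these
variables are independent, including $U_{x,y}$ and $U_{y,x}$. We discard the
null event on which they are not positive and distinct.

Ranking neighbours by decreasing utility yields the distribution of
Definition~\ref{def:antipop}. Indeed, the smallest utility of $x$ is $U_{x,y}$
with probability proportional to $\lambda_{xy}$. Given the index and the value
of this minimum, the other utilities exceed it by independent exponential
variables with unchanged rates, so the argument repeats. From now on,
preferences are generated in this way.

\subsection{Exponential edge weights}

\begin{definition}
\label{def:weights}
Give each edge $xy$ an independent exponential \emph{weight} $Z_{xy}=Z_{yx}$ of
rate $\lambda_{xy}$. We denote by $\OPT$ the matching of largest total weight,
among matchings of all sizes.
\end{definition}

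Distinct matchings almost surely have distinct weights, so $\OPT$ is almost
surely well defined.

\section{Main Theorem}
\label{sec:theorem}

We split the event that MPDA outputs $\mu$ according to a forest, which records
the best man that each woman rejected. The same forests also serve to certify
that $\mu$ has maximum weight. After stating the theorem and defining these
forests, we deduce the theorem from three lemmas, proved in the three
subsections.

\begin{theorem}
\label{thm:main}
Let preferences follow the symmetric anti-popularity distribution given by $G$
and~$P$. For every matching $\mu$,
\[
\P[\text{\rm MPDA outputs }\mu]=\P[\OPT=\mu]=\P[\text{\rm WPDA outputs }\mu].
\]
\end{theorem}

Taking $G$ complete gives the main theorem of \cite{Mauras} (Theorem~2 there).
Taking $P$ constant gives Theorem~1 there, on incomplete uniform preferences.

\begin{definition}
\label{def:forest}
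A \emph{$\mu$-forest} $p$ assigns to some agents $x$ a neighbour $p(x)$, called
the \emph{parent} of $x$, in such a way that:
\begin{itemize}
  \item the parent of each matched man $m$ is $\mu(m)$, and single agents have
  no parent;
  \item following parents from any agent leads to a \emph{root}, that is, an
  agent with no parent.
\end{itemize}
The edges $xp(x)$ are the \emph{forest edges}. They are pairwise distinct, since
$p(p(x))=x$ is excluded.
\end{definition}

Given a $\mu$-forest $p$, each agent $x$ gets a \emph{level} $a_x$ computed from
the utilities and a level $b_x$ computed from the weights. Roots have
$a_x=b_x=0$, and if $p(x)=y$ then
\[
a_x=U_{x,y},\qquad b_x=Z_{xy}-b_y .
\]
We define two events $A_p$ and $B_p$. Each of them says that every edge of $G$
passes a test:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c}
 & \text{test for }A_p & \text{test for }B_p\\\hline
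\text{forest edge }xy\text{, with }p(x)=y & U_{y,x}>a_y & Z_{xy}>b_y\\
\text{any other edge }mw & U_{m,w}\le a_m\ \text{ or }\ U_{w,m}\le a_w
 & Z_{mw}<b_m+b_w
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lemma:da}, \ref{lemma:equal} and~\ref{lemma:opt} give, in this order,
\[
\P[\text{MPDA outputs }\mu]\;\le\;\sum_p\P[A_p]\;=\;\sum_p\P[B_p]
\;\le\;\P[\OPT=\mu],
\]
where $p$ ranges over the $\mu$-forests. Both ends sum to $1$ over all matchings
$\mu$, so they are equal for every $\mu$. Exchanging men and women turns MPDA
into WPDA and leaves Definitions~\ref{def:antipop} and~\ref{def:weights}
unchanged, which gives the second equality.
\end{proof}

\subsection{Deferred acceptance builds a forest}

\begin{lemma}
\label{lemma:da}
If MPDA outputs $\mu$, then $A_p$ holds for some $\mu$-forest $p$.
\end{lemma}

\begin{proof}
Let the parent of a matched man be his wife. Let the parent of a woman be her
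favourite among the men she rejected, if there are any. A single woman received
no proposal, so she has no parent.

Suppose that $p$ has a cycle. Let $m$ be the man of the cycle whose final
proposal came last, and let $w=p(m)$ and $m'=p(w)$. The only proposer whom $w$
prefers to $m'$ is her husband $m$. So when she rejected $m'$, she had already
received the final proposal of $m$. But $m'$ lies on the cycle, so he is
matched, and he proposed to his wife after this rejection. This contradicts the
choice of~$m$. Hence $p$ is a $\mu$-forest.

We now check the tests. If $p(m)=w$, then $U_{w,m}>a_w$, because $w$ prefers her
husband to every man she rejected (and $a_w=0$ if there is none). If $p(w)=m$,
then $U_{m,w}>a_m$, because $m$ tried $w$ before his wife (and $a_m=0$ if he is
single). Finally, let $mw$ be a non-forest edge with $U_{m,w}>a_m$. Then $m$ is
single or prefers $w$ to his wife, so $w$ rejected him, and $U_{w,m}\le a_w$ by
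the choice of $p(w)$.
\end{proof}

\subsection{Memorylessness}

\begin{lemma}
\label{lemma:equal}
For every $\mu$-forest $p$, we have $\P[A_p]=\P[B_p]$.
\end{lemma}

\begin{proof}
Fix an order of the edges: first the forest edges, going outwards from the
roots, then the others. For each of the two events, run the tests in this order
and stop at the first failure. The variables of an edge are revealed only when
it is tested, so they are independent of everything seen before.
\begin{itemize}
  \item Consider a forest edge $xy$ of rate $\lambda$, where $p(x)=y$. The level
  $s\ge0$ of $y$ is already known. For $A_p$, the test $U_{y,x}>s$ succeeds with
  probability $e^{-\lambda s}$. Given success, the new level $a_x=U_{x,y}$ is
  exponential of rate $\lambda$, by independence. For $B_p$, the test $Z_{xy}>s$
  also succeeds with probability $e^{-\lambda s}$. Given success, the new level
  $b_x=Z_{xy}-s$ is also exponential of rate $\lambda$, by memorylessness.
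  \item Consider a non-forest edge of rate $\lambda$. The levels $s,t\ge0$ of its
  endpoints are already known. The test fails with probability
  $e^{-\lambda s}e^{-\lambda t}$ for $A_p$, and with probability
  $e^{-\lambda(s+t)}$ for $B_p$.
\end{itemize}
The two processes start in the same state, with the roots at level $0$, and have
the same transition probabilities. They are therefore equally likely to pass all
the tests.
\end{proof}

\subsection{Forests certify maximum weight}

\begin{lemma}
\label{lemma:opt}
If $B_p$ holds for a $\mu$-forest $p$, then $\mu$ has maximum weight, and
$B_{p'}$ fails for every other $\mu$-forest $p'$.
\end{lemma}

\begin{proof}
Under $B_p$, the levels $b_x$ are nonnegative, they vanish on single agents, and
\begin{equation}
\label{eq:dual}
Z_{mw}\le b_m+b_w\quad\text{for all }mw\in E,
\text{ with equality exactly on the forest edges.}
\end{equation}
So every matching has weight at most $\sum_x b_x$. The matching $\mu$ consists of
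forest edges and covers every agent of positive level, so it attains this bound.

Suppose that $B_{p'}$ also holds, with levels $b'$, and let $d=b'-b$. We show
that $d\ge0$ on women and $d\le0$ on men, by induction along $p$, starting from
its roots. A woman who is a root of $p$ has $d_w=b'_w\ge0$. A man who is a root
of $p$ is single, so $d_m=0$. If $p(m)=w$, then $mw\in\mu$ is an edge of both
forests, so \eqref{eq:dual} gives $d_m=-d_w\le0$. If $p(w)=m$, then
$b_m+b_w=Z_{mw}\le b'_m+b'_w$, so $d_w\ge-d_m\ge0$.

Exchanging $p$ and $p'$ gives the opposite inequalities, hence $b=b'$. By
\eqref{eq:dual}, the two forests have the same edges. In a $\mu$-forest, the
parent is the woman on the edges of $\mu$, and the man on the other forest
edges. Thus $p=p'$.
\end{proof}

\section{Future work}

Theorem~\ref{thm:main} turns questions about the output distribution of deferred
acceptance into questions about the assignment problem. For example, write
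$Z_{mw}=P(mw)\,\xi_{mw}$ with $\xi_{mw}$ exponential of mean~$1$. An edge of
$\OPT$ stays in $\OPT$ when its weight increases, so the probability that
deferred acceptance matches $m$ with $w$ is nondecreasing in $P(mw)$. Other
facts about random assignments may transfer in the same way.

Mauras~\cite{Mauras} asks which other stable mechanisms share this output
distribution, and suggests Employment by Lotto and the incremental procedure of
Roth and Vande Vate. We do not settle this question. One possible approach is to
look for analogues of the events $A_p$ and $B_p$ for those mechanisms.

\end{document}
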